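\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cInt}{\overline{\mathrm{Int}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[A short proof of the classification of Rohlin actions]{A Short Proof of the Classification of Rohlin Actions of Locally Compact Abelian Groups on Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shimada's classification of Rohlin actions of locally compact abelian groups on factors. Instead of using 2-cohomology vanishing and an intertwining argument, we show that the strong cocycle conjugacy class of a Rohlin action is comeager in a Polish space of actions.
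\end{abstract}

\maketitle

\section{Introduction}
Classifying the symmetries of a factor is a basic problem of operator algebra theory. From Connes' work on single automorphisms \cite{C} to Ocneanu's on discrete amenable groups \cite{O}, the main tool was a Rohlin tower made of central sequences. For flows, the corresponding Rohlin property was formulated by Kishimoto \cite{Ki} and Kawamuro \cite{Kw}, and Masuda--Tomatsu \cite{MT} classified the flows on von Neumann algebras which have it. Shimada \cite{S} then obtained the classification on factors for all second countable locally compact abelian groups. His theorem has recently been applied by Houdayer--Marrakchi \cite{HM}, and Nishihara has proved analogues for compact groups \cite{N1} and for amenable groups with a compact open subgroup \cite{N2}. The proof in \cite{S} follows \cite{MT} and refers to it for many steps. It passes through Borel cocycle actions, lifts of Borel unitary paths from the ultraproduct, 2-cohomology vanishing with estimates, approximate 1-cohomology vanishing, and the Evans--Kishimoto intertwining argument \cite{EK}.

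Here we give a complete proof of Shimada's theorem (Theorem \ref{main}) which keeps only one of these five ingredients, namely a short form of approximate 1-cohomology vanishing. Consider the Polish space of all actions which agree with a given Rohlin action $\alpha$ modulo approximately inner automorphisms. We apply one averaging lemma twice. The first application shows that the inner conjugates of $\alpha$ are dense in this space. The second shows that an inner conjugate close to $\alpha$ is obtained from $\alpha$ by a small cocycle and a small automorphism. It follows that the strong cocycle conjugacy class of $\alpha$ is comeager. Two comeager sets meet, and this is the theorem.

Several ideas come from earlier work. The embedding in Lemma \ref{averaging} is that of \cite[Lemma 5.2]{MT} and \cite[Subsection 3.2]{S}, for which we give a shorter construction. An inequality for preduals similar to Lemma \ref{averaging} (2) appears in \cite[Section 1]{N1}. The idea of bypassing 2-cohomology by building coboundaries directly is due to Szab\'o \cite{Sz}, who used it for flows on $\mathrm{C}^*$-algebras; for compact groups, see \cite{BSV} and \cite{N1}. Proposition \ref{local} is the usual Shapiro type argument, as in \cite[Theorem 5.11]{MT}. The category argument is of a kind familiar in the theory of Polish groups (see \cite[Appendix A]{MeT}). What we add is its use in place of the intertwining argument, and an averaging lemma in which the group element may vary along the ultrafilter. The latter gives uniform estimates on compact sets while only single unitaries have to be lifted.

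Section \ref{pre} collects definitions and standard facts. Section \ref{classification} contains the whole proof. Besides those facts, it quotes two classical results: the structure theorem for compactly generated locally compact abelian groups, and the Baire property of analytic sets. Section \ref{ex} illustrates the result on the hyperfinite factor of type $\mathrm{II}_1$.

\section{Preliminary}
\label{pre}

\subsection{Notations}
Throughout, $G$ is a second countable locally compact abelian group, written additively, and $M$ is a factor with separable predual. These are the standing assumptions of \cite{S}. We fix a faithful normal state $\varphi$ on $M$. The norm $\|x\|_\varphi^\sharp:=(\varphi(x^*x+xx^*)/2)^{1/2}$ gives the strong* topology on bounded sets.

We represent $M$ in standard form on $\cH$ and write $x\xi y:=xJy^*J\xi$. By \cite{H}, each $\sigma\in\Aut(M)$ has a canonical unitary implementation on $\cH$, again denoted by $\sigma$, and $\Ad v(\xi)=v\xi v^*$ for a unitary $v\in M$. The $u$-topology of $\Aut(M)$ is the topology of pointwise norm convergence on $\cH$. Such convergence is automatically uniform on compact subsets of $\cH$. The group $\Aut(M)$ is Polish, and the closure $\cInt(M)$ of the inner automorphisms is a normal subgroup. The unitary group $U(M)$ is Polish in the strong topology, which agrees on it with the strong* topology.

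An \textit{action} is a continuous homomorphism $\alpha\colon G\to\Aut(M)$. An \textit{$\alpha$-cocycle} is a continuous map $u\colon G\to U(M)$ with $u_{s+t}=u_s\alpha_s(u_t)$, and $Z^1(\alpha)$ is the set of these. For $v\in U(M)$, the \textit{inner conjugate} $v\cdot\alpha$ is the action
\[ (v\cdot\alpha)_t:=\Ad v\circ\alpha_t\circ\Ad v^*=\Ad(v\alpha_t(v^*))\circ\alpha_t. \]

With pointwise operations and the compact-open topology, $C(G,\Aut(M))$ and $C(G,U(M))$ are Polish groups. In either group, basic neighborhoods of an element $a$ consist of the elements $b$ with
\[ \max_{t\in K}\|b_t\xi-a_t\xi\|<\epsilon\quad(\xi\in\Xi), \]
where $K\subset G$ is compact, $\Xi\subset\cH$ is a finite set of unit vectors and $\epsilon>0$.

\subsection{Ultraproduct von Neumann Algebras}
Fix a free ultrafilter $\omega$ on $\mathbf{N}$. All limits in $n$ are taken along $\omega$. Let $I_\omega\subset\ell^\infty(M)$ consist of the sequences tending to $0$ strongly*, and let $N_\omega$ be the largest $\mathrm{C}^*$-subalgebra of $\ell^\infty(M)$ containing $I_\omega$ as an ideal. Let $C_\omega$ consist of the bounded sequences with $\|x_n\phi-\phi x_n\|\to0$ for every $\phi\in M_*$.

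We use the following standard facts (see \cite[Chapter 5]{O} or \cite[Subsection 2.4]{MT}). The quotient $M^\omega:=N_\omega/I_\omega$ is a von Neumann algebra, in which $M$ and $M_\omega:=C_\omega/I_\omega$ are mutually commuting von Neumann subalgebras. The weak limit $\tau^\omega((x_n)):=\lim_n x_n$ is a faithful normal conditional expectation of $M^\omega$ onto $M$. It is scalar valued on $M_\omega$, because $M$ is a factor. A unitary of $M^\omega$ has the form $e^{ia}$ with $a=a^*$, so it is represented by a sequence of unitaries $(u_n)$. If it belongs to $M_\omega$, then $\Ad u_n\to\id$, that is,
\begin{equation}\label{central}
\lim_n\|u_n\xi-\xi u_n\|=0\quad(\xi\in\cH).
\end{equation}

Let $\alpha$ be an action. We write $\bt\to t$ if $\bt=(t_n)$ is a sequence in $G$ with $\lim_n t_n=t$. In this case the vectors $\alpha_{\mp t_n}(\xi)$ converge in norm, and $\|\alpha_{\pm t_n}(x_n)\xi\|=\|x_n\alpha_{\mp t_n}(\xi)\|$. So the automorphism $(x_n)\mapsto(\alpha_{t_n}(x_n))$ of $\ell^\infty(M)$ maps $I_\omega$, and hence $N_\omega$, onto itself. We obtain an automorphism
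\[ \alpha_{\bt}((x_n)):=(\alpha_{t_n}(x_n)) \]
of $M^\omega$, which agrees with $\alpha_t$ on $M$. Like every automorphism of a von Neumann algebra, it is normal. For the constant sequence we write simply $\alpha_t$.

These automorphisms detect uniform convergence for the following reason.
\begin{itemize}
\item[$(\ast)$] If $F_n$ are continuous real functions on a compact set $K\subset G$, then $\max_K F_n=F_n(t_n)$ for some $t_n\in K$, and $(t_n)$ converges along $\omega$ to a point of $K$.
\end{itemize}

\subsection{The Rohlin Property}
Let $M_{\omega,\alpha}$ be the set of elements of $M_\omega$ represented by a sequence $(x_n)$ with the following property: for every $\epsilon>0$ there is a neighborhood $O$ of $0\in G$ such that
\[ \{n\mid \sup_{t\in O}\|\alpha_t(x_n)-x_n\|_\varphi^\sharp<\epsilon\}\in\omega. \]

\begin{defi}
A Rohlin unitary for a character $p\in\hat G$ is a unitary $u\in M_{\omega,\alpha}$ with $\alpha_t(u)=\overline{p(t)}u$ for all $t\in G$. We say that $\alpha$ has the Rohlin property, or is a Rohlin action, if every $p\in\hat G$ admits a Rohlin unitary.
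\end{defi}

\begin{lemm}\label{rohlin}
Let $p\in\hat G$ and let $u=(u_n)$ be a unitary of $M_\omega$. The following are equivalent.

\textup{(1)} The element $u$ is a Rohlin unitary for $p$.

\textup{(2)} We have $\alpha_{\bt}(u)=\overline{p(t)}u$ whenever $\bt\to t$.

\textup{(3)} We have $\lim_n\max_{t\in K}\|\alpha_t(u_n)-\overline{p(t)}u_n\|_\varphi^\sharp=0$ for every compact $K\subset G$.
\end{lemm}
\begin{proof}
Assume (1) and let $\bt\to t$. Then $\alpha_{\bt-t}(u)=u$ by the definition of $M_{\omega,\alpha}$, and applying $\alpha_t$ gives (2). Condition (2) implies (3) by $(\ast)$. Finally, (3) implies (1) because $p$ is continuous and $0$ has a compact neighborhood.
\end{proof}

\section{A Classification Theorem}
\label{classification}
For an action $\alpha$, set
\[ P_\alpha:=\cInt(M)\times Z^1(\alpha),\qquad \pi_\alpha(\sigma,u)_t:=\sigma\circ\Ad u_t\circ\alpha_t\circ\sigma^{-1}. \]
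The actions $\pi_\alpha(\sigma,u)$ with $(\sigma,u)\in P_\alpha$ are called \textit{strongly cocycle conjugate} to $\alpha$. This is an equivalence relation. The result to be proved reads as follows.

\begin{theo}[Shimada \cite{S}]\label{main}
Two Rohlin actions $\alpha$ and $\beta$ of $G$ on $M$ are strongly cocycle conjugate if and only if $\alpha_t\circ\beta_{-t}\in\cInt(M)$ for every $t\in G$.
\end{theo}

Let $X_\alpha$ be the set of all actions, Rohlin or not, which induce the same homomorphism $G\to\Aut(M)/\cInt(M)$ as $\alpha$. The condition in the theorem says that $X_\alpha=X_\beta$. The set $X_\alpha$ is closed in $C(G,\Aut(M))$, and $Z^1(\alpha)$ is closed in $C(G,U(M))$. Thus
\[ \pi_\alpha\colon P_\alpha\to X_\alpha \]
is a continuous map between Polish spaces. We will show that its image is comeager when $\alpha$ is a Rohlin action (Proposition \ref{generic}).

\subsection{The Averaging Technique}
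Let $H$ be an open subgroup of $G$, and let $Q$ be a compact quotient group of $H$ with Haar probability measure $\mu$. We regard elements of $M\mathbin{\bar\otimes}L^\infty(Q)$ as bounded measurable functions $Q\to M$. Given an action $\alpha$, the group $H$ acts on this algebra by
\[ (\tilde\alpha_tf)(x):=\alpha_t(f(x-t)). \]
The next lemma is the only place where the Rohlin property is exploited.

\begin{lemm}\label{averaging}
If $\alpha$ is a Rohlin action, there is a normal *-homomorphism
\[ \Theta\colon M\mathbin{\bar\otimes}L^\infty(Q)\to M^\omega \]
which is the identity on $M$ and has the following properties, for any $f$ and any sequence $(f_n)$ representing $\Theta(f)$.

\textup{(1)} If $\bt\to t\in H$, then $(\alpha_{t_n}(f_n))$ represents $\Theta(\tilde\alpha_tf)$.

\textup{(2)} For all $\xi,\eta\in\cH$, we have
\[ \lim_n\|f_n\xi-\eta f_n\|^2=\int_Q\|f(x)\xi-\eta f(x)\|^2\,d\mu(x). \]
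\end{lemm}

We first construct the images of the characters of $Q$. These form a countable group $\hat Q$, and we view them as characters of $H$.

\begin{lemm}\label{rep}
If $\alpha$ is a Rohlin action, there is a homomorphism $\hat Q\ni p\mapsto u_p\in U(M_\omega)$ such that $\alpha_{\bt}(u_p)=\overline{p(t)}u_p$ whenever $\bt\to t\in H$.
\end{lemm}
\begin{proof}
Extend each element of $\hat Q$ to a character of $G$, and list these extensions as $p_1,p_2,\dots$. Take a dense sequence $(\phi_j)$ in $M_*$ and increasing compact sets $K_n$ whose interiors cover $G$. For each fixed $n$, choose $v_{1,n},v_{2,n},\ldots\in U(M)$ one after another so that the numbers
\begin{gather*}
\max_{t\in K_n}\|\alpha_t(v_{k,n})-\overline{p_k(t)}v_{k,n}\|_\varphi^\sharp,\\
\|[v_{k,n},\phi_j]\|\quad(j\le n),\qquad \|[v_{k,n},v_{j,n}]\|_\varphi^\sharp\quad(j<k)
\end{gather*}
are less than $1/n$. This is possible, since $\omega$-almost every term of a unitary sequence representing a Rohlin unitary for $p_k$ can serve as $v_{k,n}$. By Lemma \ref{rohlin}, the elements $v_k:=(v_{k,n})_n$ are Rohlin unitaries for the $p_k$, and they commute. Let $A\subset M_\omega$ be the abelian von Neumann algebra they generate. If $\bt\to t$, then $\alpha_{\bt}=\alpha_t$ on the generators, and hence on $A$.

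Let $E$ be the abelian group of unitaries $u\in A$ for which there is $p\in\hat Q$ with $\alpha_t(u)=\overline{p(t)}u$ for all $t\in H$. The homomorphism $E\ni u\mapsto p\in\hat Q$ is onto. Its kernel is the unitary group of the fixed point algebra $A^H$, which is divisible by Borel functional calculus. A divisible subgroup of an abelian group is a direct summand, so there is a homomorphic section $p\mapsto u_p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{averaging}]
On the $\sigma$-strongly* dense *-subalgebra of finite sums $\sum_p a_p\otimes p$, with $a_p\in M$ and $p\in\hat Q$, define a *-homomorphism by
\[ \Theta\Bigl(\sum_p a_p\otimes p\Bigr):=\sum_p u_pa_p. \]
Since $\tau^\omega(u_p)$ is a scalar, we have $\tau^\omega(u_p)=\tau^\omega(\alpha_t(u_p))=\overline{p(t)}\tau^\omega(u_p)$ for $t\in H$. So $\tau^\omega(u_p)=0$ for nontrivial $p$, and
\begin{equation}\label{exp}
\tau^\omega(\Theta(f))=\int_Q f(x)\,d\mu(x).
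\end{equation}
In particular, $\Theta$ pulls the faithful normal state $\varphi\circ\tau^\omega$ back to the faithful normal state $\varphi\otimes\mu$. By the uniqueness of the GNS representation, $\Theta$ extends to a normal embedding of $M\mathbin{\bar\otimes}L^\infty(Q)$, and \eqref{exp} remains true. The normal maps $\alpha_{\bt}\circ\Theta$ and $\Theta\circ\tilde\alpha_t$ agree on each $a\otimes p$ by Lemma \ref{rep}. This proves (1).

For $\eta=0$, assertion (2) is \eqref{exp} applied to $f^*f$. For $\xi=0$, it is \eqref{exp} applied to $ff^*$, because $\|\eta a\|=\|a^*J\eta\|$. For general $\xi$ and $\eta$, the square roots of both sides of (2) are therefore seminorms in $f$ dominated by the $\sigma$-strongly* continuous seminorm
\[ \Bigl(\int_Q\|f(x)\xi\|^2\,d\mu(x)\Bigr)^{1/2}+\Bigl(\int_Q\|\eta f(x)\|^2\,d\mu(x)\Bigr)^{1/2}. \]
So it suffices to treat a finite sum $f=\sum_p a_p\otimes p$. The limit does not depend on the representing sequence, and we take $f_n=\sum_p u_{p,n}a_p$, where the unitaries $u_{p,n}$ represent $u_p$. By \eqref{central} and $\tau^\omega(u_q^*u_p)=\delta_{p,q}$, we get
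\[ \lim_n\|f_n\xi-\eta f_n\|^2=\lim_n\Bigl\|\sum_p u_{p,n}(a_p\xi-\eta a_p)\Bigr\|^2=\sum_p\|a_p\xi-\eta a_p\|^2. \]
This is the integral in (2), by the orthogonality of characters.
\end{proof}

We will apply $\Theta$ to functions on $G$, after composing them with an almost equivariant map $Q\to G$.

\begin{lemm}\label{height}
Let $K\subset G$ be compact and $\epsilon>0$. There are an open subgroup $H\supset K$, a compact quotient $Q$ of $H$, a compact set $L\subset G$ and a Borel map $h\colon Q\to L$ such that, for every $t\in K$, the set
\[ B_t:=\{x\in Q\mid h(x-t)\neq h(x)-t\} \]
has measure at most $\epsilon^2$.
\end{lemm}
\begin{proof}
Let $H$ be generated by a compact neighborhood of $K\cup\{0\}$. As a compactly generated locally compact abelian group, $H$ has the form $\mathbf{R}^a\times\mathbf{Z}^b\times C$ with $C$ compact \cite[Theorem 9.8]{HR}. For a positive integer $m$, set $Q:=H/(m\mathbf{Z}^{a+b}\times\{0\})$. Let $h(x)$ be the representative of $x$ in the box
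\[ D:=[0,m)^a\times\{0,\dots,m-1\}^b\times C, \]
and set $L:=\overline D$. Then $x\in B_t$ exactly when $h(x)-t\notin D$. If $r$ bounds the absolute values of the first $a+b$ coordinates on $K$, this gives $\mu(B_t)\le(a+b)r/m$. Take $m$ large.
\end{proof}

\subsection{Inner Conjugates of a Rohlin Action}
Each of the next two propositions comes from lifting a single unitary $\Theta(f)$.

\begin{prop}\label{dense}
The inner conjugates of a Rohlin action $\alpha$ are dense in $X_\alpha$.
\end{prop}
\begin{proof}
Fix $\beta\in X_\alpha$, a compact set $K\subset G$ containing $0$, a finite set $\Xi$ of unit vectors and $\epsilon>0$. Take $H,Q,L,h$ from Lemma \ref{height} and $\Theta$ from Lemma \ref{averaging}. The automorphisms $\rho_s:=\beta_s\circ\alpha_{-s}$ are approximately inner, depend continuously on $s$, and satisfy
\begin{equation}\label{rho}
\rho_s\circ\alpha_t\circ\rho_{s-t}^{-1}=\beta_t.
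\end{equation}
The set $\Omega:=\{\alpha_t(\rho_s^{-1}(\xi))\mid t\in K,\ s\in L,\ \xi\in\Xi\}$ is compact. The open sets
\[ \{s\in G\mid \max_{\eta\in\Omega}\|\Ad v(\eta)-\rho_s(\eta)\|<\epsilon\},\quad v\in U(M), \]
cover $L$. A finite subcover yields a Borel map $g\colon L\to U(M)$ with finite range such that
\[ \|\Ad g_s(\eta)-\rho_s(\eta)\|<\epsilon\quad(s\in L,\ \eta\in\Omega). \]
The choice $\eta=\rho_s^{-1}(\xi)$ shows that also $\|\Ad g_s^*(\xi)-\rho_s^{-1}(\xi)\|<\epsilon$ for $\xi\in\Xi$. Together with \eqref{rho}, these two estimates give
\begin{equation}\label{approx}
\|\Ad g_s\circ\alpha_t\circ\Ad g_{s-t}^*(\xi)-\beta_t(\xi)\|<2\epsilon
\end{equation}
whenever $t\in K$, $\xi\in\Xi$ and both $s$ and $s-t$ lie in $L$.

Set $f(x):=g_{h(x)}$ and represent $\Theta(f)$ by unitaries $w_n$. Let $\xi\in\Xi$, and let $(t_n)$ be any sequence in $K$, with limit $t$. By Lemma \ref{averaging} (1), the unitaries $c_n:=w_n\alpha_{t_n}(w_n^*)$ represent $\Theta(c)$, where $c(x):=g_{h(x)}\alpha_t(g_{h(x-t)}^*)$. By Lemma \ref{averaging} (2),
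\begin{align*}
\lim_n\|(w_n\cdot\alpha)_{t_n}(\xi)-\beta_{t_n}(\xi)\|^2
&=\lim_n\|c_n\alpha_t(\xi)-\beta_t(\xi)c_n\|^2\\
&=\int_Q\|c(x)\alpha_t(\xi)-\beta_t(\xi)c(x)\|^2\,d\mu(x).
\end{align*}
Outside $B_t$ the integrand is at most $4\epsilon^2$, by \eqref{approx} with $s=h(x)$. On $B_t$ it is at most $4$. So the integral is at most $8\epsilon^2$. By $(\ast)$, for $\omega$-almost every $n$ we have
\[ \max_{t\in K}\|(w_n\cdot\alpha)_t(\xi)-\beta_t(\xi)\|<3\epsilon\quad(\xi\in\Xi). \qedhere \]
\end{proof}

\begin{prop}\label{local}
Let $\alpha$ be a Rohlin action and $V$ a neighborhood of $(\id,1)$ in $P_\alpha$. There is an open neighborhood $\cU$ of $\alpha$ in $X_\alpha$ such that $\pi_\alpha(V)$ contains every inner conjugate of $\alpha$ lying in $\cU$.
\end{prop}
\begin{proof}
Choose a compact set $K\subset G$, a finite set $\Xi$ of unit vectors and $\epsilon>0$ such that $V$ contains all $(\sigma,u)\in P_\alpha$ with
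\begin{equation}\label{V}
\|\sigma(\xi)-\xi\|<3\epsilon,\qquad\max_{t\in K}\|u_t\xi-\xi\|<3\epsilon\qquad(\xi\in\Xi).
\end{equation}
Take $H,Q,L,h$ from Lemma \ref{height} and $\Theta$ from Lemma \ref{averaging}, and set
\[ \cU:=\{\gamma\in X_\alpha\mid\max_{s\in L}\|\gamma_s(\alpha_{-s}(\xi))-\xi\|<\epsilon\text{ for all }\xi\in\Xi\}. \]
Suppose that $v\cdot\alpha\in\cU$. For the cocycle $c_s:=v\alpha_s(v^*)$, this means that $\|c_s\xi-\xi c_s\|<\epsilon$ for $s\in L$ and $\xi\in\Xi$.

Set $f(x):=c_{h(x)}$ and represent $\Theta(f)$ by unitaries $w_n$. For every $n$, the map $u^n_t:=w_n^*c_t\alpha_t(w_n)$ is an $\alpha$-cocycle, and
\[ \pi_\alpha(\Ad w_n,u^n)=v\cdot\alpha. \]
It remains to check that $(\Ad w_n,u^n)$ satisfies \eqref{V} for $\omega$-almost every $n$. Let $\xi\in\Xi$. Lemma \ref{averaging} (2) gives $\lim_n\|w_n\xi-\xi w_n\|\le\epsilon$, which settles the first inequality.

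For the second, let $(t_n)$ be any sequence in $K$, with limit $t$. By Lemma \ref{averaging} (1) and the continuity of $c$, the sequence $(c_{t_n}\alpha_{t_n}(w_n)-w_n)$ represents the image under $\Theta$ of the function
\[ x\mapsto c_t\alpha_t(c_{h(x-t)})-c_{h(x)}=c_{t+h(x-t)}-c_{h(x)}. \]
This function has norm at most $2$ and vanishes outside $B_t$. So Lemma \ref{averaging} (2) with $\eta=0$ gives
\[ \lim_n\|u^n_{t_n}\xi-\xi\|=\lim_n\|(c_{t_n}\alpha_{t_n}(w_n)-w_n)\xi\|\le2\epsilon. \]
The second inequality now follows from $(\ast)$.
\end{proof}

\subsection{The Category Argument}
We use the theorem of Lusin and Sierpi\'nski \cite[Theorem 21.6]{Ke}: the image of a continuous map between Polish spaces has the Baire property, that is, it differs from an open set by a meager set. A set with the Baire property is either comeager or has meager intersection with some nonempty open set \cite[Proposition 8.26]{Ke}.

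\begin{prop}\label{generic}
The strong cocycle conjugacy class $\pi_\alpha(P_\alpha)$ of a Rohlin action $\alpha$ is comeager in $X_\alpha$.
\end{prop}
\begin{proof}
We first show that the closure of $\pi_\alpha(O)$ has nonempty interior for every nonempty open set $O\subset P_\alpha$. Pick $(\sigma,u)\in O$ and set $\gamma:=\pi_\alpha(\sigma,u)$, so that $X_\gamma=X_\alpha$. If $\bt\to t$, then $\gamma_{\bt}=\sigma\circ\Ad u_t\circ\alpha_{\bt}\circ\sigma^{-1}$ on $M^\omega$, where $\sigma$ acts termwise. Since $\Ad u_t$ is trivial on $M_\omega$, Lemma \ref{rohlin} shows that $\sigma$ carries Rohlin unitaries of $\alpha$ to Rohlin unitaries of $\gamma$. Thus $\gamma$ is a Rohlin action. The continuous map
\[ j\colon P_\gamma\to P_\alpha,\qquad j(\rho,v):=\bigl(\rho\circ\sigma,\ (\sigma^{-1}(v_t)u_t)_t\bigr), \]
satisfies $\pi_\alpha\circ j=\pi_\gamma$ and $j(\id,1)=(\sigma,u)$. Apply Proposition \ref{local} to $\gamma$ and $V:=j^{-1}(O)$. We get a nonempty open set $\cU$ such that $\pi_\alpha(O)$ contains all inner conjugates of $\gamma$ in $\cU$. By Proposition \ref{dense}, these are dense in $\cU$, as required.

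Consequently, the preimage under $\pi_\alpha$ of a closed set with empty interior again has empty interior. So preimages of meager sets are meager.

Suppose that $S:=\pi_\alpha(P_\alpha)$ is not comeager. As $S$ has the Baire property, $S\cap\mathcal{W}$ is meager for some nonempty open set $\mathcal{W}\subset X_\alpha$. Then $\pi_\alpha^{-1}(\mathcal{W})=\pi_\alpha^{-1}(S\cap\mathcal{W})$ is open and meager in $P_\alpha$, and so it is empty by Baire's theorem. But $S$ is dense by Proposition \ref{dense}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ``only if'' part is the inclusion $\pi_\alpha(P_\alpha)\subset X_\alpha$. Conversely, assume that $X_\alpha=X_\beta$. By Proposition \ref{generic}, the strong cocycle conjugacy classes of $\alpha$ and $\beta$ are both comeager in this nonempty Polish space. They therefore meet, and so they coincide.
\end{proof}

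\section{An Example}
\label{ex}
Proposition \ref{generic} says somewhat more than Theorem \ref{main}. On the hyperfinite factor $R$ of type $\mathrm{II}_1$ it takes the following form.

\begin{exam}
The Rohlin actions of $G$ on $R$ form a single cocycle conjugacy class, and this class is comeager in the space of all actions of $G$ on $R$.
\end{exam}
\begin{proof}
Since $\cInt(R)=\Aut(R)$, the space $X_\alpha$ consists of all actions. We saw in the proof of Proposition \ref{generic} that the Rohlin property is preserved by strong cocycle conjugacy. So we only need one Rohlin action.

Choose a sequence $(p_k)$ in $\hat G$ such that every character is the limit of a subsequence. Write $R$ as an infinite tensor product of irrational rotation factors with standard generators $U_k,V_k$, and define
\[ \alpha_t(U_k):=\overline{p_k(t)}U_k,\qquad\alpha_t(V_k):=V_k. \]
If the subsequence $(p_{k_n})$ converges to $p$, then $(U_{k_n})_n$ is a central sequence satisfying Lemma \ref{rohlin} (3). Thus $\alpha$ is a Rohlin action.
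\end{proof}

Further Rohlin actions, including ones on factors of type $\mathrm{III}_0$ and on non-McDuff factors, can be found in \cite[Section 4]{S}.

\end{document}
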